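\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title{Semiprojective lattices of continuous functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46B42, 46E05, 54C55}
\keywords{Banach lattice, semiprojectivity, projectivity, absolute neighbourhood retract, principal ideal}

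\begin{abstract}
Kania and Niwi\'nski proved that, for a second-countable locally compact Hausdorff space $X$, the Banach lattice $C_0(X)$ is semiprojective precisely when $X$ is a compact absolute neighbourhood retract. We give a short proof from textbook facts, which uses neither free Banach lattices nor any earlier result on projectivity. Lifts are constructed inside one principal ideal of the ambient lattice. Conversely, a single lifting problem over the Hilbert cube yields both compactness and a neighbourhood retraction.
\end{abstract}
\maketitle

\section{Introduction}

A Banach lattice is $1^+$-projective when lattice homomorphisms from it into quotients can be lifted with almost no increase in norm. De Pagter and Wickstead \cite{dpw} showed that if $C(K)$ has this property, then $K$ is an absolute neighbourhood retract (ANR), and they obtained the converse for $K\subseteq\R^n$. The converse in general is due to Avil\'es, Mart\'{\i}nez-Cervantes and Rodr\'{\i}guez Abell\'an \cite{amr}.

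Semiprojectivity, modelled on the $C^*$-algebraic notion of \cite{blackadar}, asks only for a lift to some stage of a tower of quotients. Its Banach-lattice form was introduced by Kania and Niwi\'nski \cite{kn}. Their topological characterisation is the equivalence of (1) and (2) in the following theorem, of which we give a new proof.

\begin{maintheorem}\label{main}
For a locally compact second-countable Hausdorff space $X$, the following are equivalent:
\begin{enumerate}
\item $C_0(X)$ is semiprojective;
\item $X$ is a compact ANR;
\item $C_0(X)$ is $1^+$-projective.
\end{enumerate}
\end{maintheorem}

The proof in \cite{kn} rests on two theorems of \cite{amr}. The first is the implication (2)$\Rightarrow$(3), proved there by constructing a section into a free Banach lattice. The second is an $\ell_1$-subsequence theorem for projective lattices, which depends on Rosenthal's theorem. It excludes noncompact $X$ once $c_0$ has been exhibited as a retract of $C_0(X)$ and a path-space construction has turned semiprojectivity into bounded projectivity. None of these steps is needed here.

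For sufficiency, we lift $T\one$, where $T$ is the given homomorphism, to a positive element $e$, and work in the principal ideal of $e$. This ideal is a lattice of continuous functions, so the lift can be written as a weighted composition, and its norm is at most $\|e\|$. The weight and the retraction play the same part as in \cite[Section~3]{amr}. What disappears is the main task of that proof, which is to show that the resulting functions belong to the free lattice. The fact behind our construction, that the continuous functions on a cube form a free unital AM-space, is well known; compare \cite[Section~5]{jlttt}.

For necessity, we use one tower, given by shrinking neighbourhoods of $X\cup\{\infty\}$ in the Hilbert cube, with a norm that adds the values of a function at two points. Both ingredients are adapted from \cite{kn}, where neighbourhood towers treat compact spaces \cite[Theorem~6.3]{kn} and a two-term norm treats $\ell_\infty$-sums \cite[Theorem~6.9]{kn}. The latter result also applies to $c_0$. Combining the two devices removes the passage through $c_0$ and gives both halves of (2) from the same lift. The idea of reading off a retraction from a lift goes back to \cite[Proposition~11.7]{dpw}.

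The proof occupies Sections~\ref{sec:pre}--\ref{sec:obstruction}. Section~\ref{sec:further}, on which it does not depend, uses a principal ideal once more to answer two questions from \cite{kn}.

\section{Definitions and elementary facts}\label{sec:pre}

Scalars are real, and lattice homomorphisms are linear and bounded. For a closed ideal $I$ of a Banach lattice $B$, we denote the quotient map by $Q\colon B\to B/I$.

\begin{definition}[\cite{dpw,kn}]
Let $A$ be a Banach lattice.
\begin{enumerate}
\item[(a)] $A$ is \emph{$1^+$-projective} if, for all $B$, $I$ and $\eps>0$, each contractive lattice homomorphism $T\colon A\to B/I$ equals $QS$ for a lattice homomorphism $S\colon A\to B$ with $\|S\|\leqslant1+\eps$.
\item[(b)] Consider a separable $B$, closed ideals $I_1\subseteq I_2\subseteq\cdots$ of $B$, the ideal $I=\overline{\bigcup_nI_n}$, and the quotient maps $\pi_n\colon B/I_n\to B/I$. We call $A$ \emph{semiprojective} if, for all such data and each contractive lattice homomorphism $T\colon A\to B/I$, some index $n$ has the following property: for every $\eps>0$, we have $T=\pi_nS$ for a lattice homomorphism $S\colon A\to B/I_n$ with $\|S\|\leqslant1+\eps$.
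\end{enumerate}
\end{definition}

Besides the extension and metrisation theorems of Tietze and Urysohn, we use two classical results; see \cite[Sections~1.2 and~2.1]{mn}.

\smallskip
\emph{Kakutani's theorem.} If $e$ is a nonzero positive element of a Banach lattice $B$, then the principal ideal $B_e=\{x\in B:|x|\leqslant te\text{ for some }t>0\}$ is isomorphic as a vector lattice to $C(\Omega)$ for a compact Hausdorff space $\Omega$, with $e$ corresponding to $\one$.

\smallskip
\emph{The Stone--Weierstrass theorem.} For compact Hausdorff $K$, a vector sublattice of $C(K)$ that contains $\one$ and separates points is dense.

\smallskip
Throughout, $H=[0,1]^{\N}$ is the Hilbert cube, $d$ is a compatible metric on $H$, and $p_k\in C(H)$ is the $k$th coordinate function.

\begin{lemma}\label{lem:unique}
Two lattice homomorphisms on $C(H)$ that agree at $\one$ and at every $p_k$ are equal.
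\end{lemma}

\begin{proof}
They agree on a closed vector sublattice that contains $\one$ and separates points.
\end{proof}

Recall that a metrisable space is an \emph{ANR} if it is a retract of an open set in every metrisable space that contains it as a closed subset. For compact spaces it is enough to test the cube.

\begin{lemma}\label{lem:anr}
A closed set $X\subseteq H$ is an ANR if and only if there is a retraction $r\colon U\to X$ from an open set $U\subseteq H$ containing $X$.
\end{lemma}

\begin{proof}
Necessity is part of the definition. Conversely, let $X$ be closed in a metrisable space $M$. Tietze's theorem, applied to each coordinate, extends the inclusion $X\to H$ to a continuous map $j\colon M\to H$. Then $r\circ j$ retracts $j^{-1}(U)$ onto $X$.
\end{proof}

\section{Principal ideals and lifting}\label{sec:lifting}

\begin{proposition}\label{prop:lift}
If $X$ is a compact metrisable ANR, then $C(X)$ is $1^+$-projective.
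\end{proposition}

\begin{proof}
Embed $X$ in $H$, and take $r\colon U\to X$ as in Lemma~\ref{lem:anr}. Choose a continuous $\varphi\colon H\to[0,1]$ equal to $1$ on $X$ and to $0$ off $U$. For $f\in C(X)$, put
\[
Ef=\varphi\cdot(f\circ r)\quad\text{on }U,\qquad Ef=0\quad\text{off }U.
\]
This function is continuous on $H$, since $|Ef|\leqslant\|f\|_\infty\varphi$. Thus $E\colon C(X)\to C(H)$ is a contractive lattice homomorphism with $(Ef)|_X=f$.

Let $T\colon C(X)\to B/I$ be a contractive lattice homomorphism, which we may assume nonzero, and let $\eps>0$. Choose $e\in B$ with $Qe=T\one$ and $\|e\|\leqslant1+\eps$, and $b_k\in B$ with $Qb_k=T(p_k|_X)$. Since $0\leqslant T(p_k|_X)\leqslant T\one$, we may replace $e$ by $|e|$ and then $b_k$ by $|b_k|\wedge e$. So we may assume that $0\leqslant b_k\leqslant e$.

Identify $B_e$ with $C(\Omega)$ by Kakutani's theorem. The $b_k$ become the coordinates of a continuous map $b\colon\Omega\to H$, and
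\[
\Phi\colon C(H)\to B_e\subseteq B,\qquad \Phi F=F\circ b,
\]
is a lattice homomorphism with $\Phi\one=e$ and $\Phi p_k=b_k$. From $|\Phi F|\leqslant\|F\|_\infty e$ we get $\|\Phi\|\leqslant1+\eps$. The identity $Q\Phi F=T(F|_X)$ holds for $F=\one$ and $F=p_k$, and hence for all $F\in C(H)$ by Lemma~\ref{lem:unique}. Therefore $S=\Phi E$ satisfies $QS=T$ and $\|S\|\leqslant1+\eps$.
\end{proof}

\section{The obstruction}\label{sec:obstruction}

Let $X$ be a nonempty locally compact second-countable Hausdorff space. Its one-point compactification $K=X\cup\{\infty\}$ is metrisable, and $\infty$ is isolated in $K$ exactly when $X$ is compact. Embed $K$ in the face $\{p_1=0\}$ of $H$, so that $H\setminus K$ is dense in $H$. Write
\[
\rho(y)=d(y,K),\qquad H_n=\{y\in H:\rho(y)\leqslant1/n\}.
\]
Call a pair $(y,z)\in H\times K$ \emph{admissible} if $d(z,\infty)\leqslant\rho(y)$. Equip $B=\{F\in C(H):F(\infty)=0\}$ with the pointwise order and the lattice norm
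\[
\|F\|_B=\sup\bigl\{|F(y)|+|F(z)|:(y,z)\text{ admissible}\bigr\}.
\]
Every pair $(y,\infty)$ is admissible, so $\|F\|_\infty\leqslant\|F\|_B\leqslant2\|F\|_\infty$, and $B$ is a separable Banach lattice. Our tower consists of the closed ideals
\[
I_n=\{F\in B:F|_{H_n}=0\},\qquad I=\overline{\textstyle\bigcup_nI_n}.
\]
The second term of the norm is invisible in $B/I$, because $z$ is forced towards $\infty$ as $y$ approaches $K$.

\begin{lemma}\label{lem:norm}
For every $F\in B$, we have $\|QF\|\leqslant\|F|_X\|_\infty$.
\end{lemma}

\begin{proof}
Put $m=\|F|_X\|_\infty=\|F|_K\|_\infty$ and fix $\eps>0$. Choose $\delta>0$ such that $|F(y)-F(y')|\leqslant\eps$ whenever $d(y,y')\leqslant\delta$. Take $n>1/\delta$ and a continuous $\psi\colon H\to[0,1]$ equal to $1$ on $H_n$ and to $0$ on $\{\rho\geqslant\delta\}$. Then $F-\psi F\in I_n$.

Let $(y,z)$ be admissible. If $\rho(y)\geqslant\delta$, then $(\psi F)(y)=0$ and $|F(z)|\leqslant m$. Otherwise $y$ is within $\delta$ of $K$ and $z$ is within $\delta$ of $\infty$, so $|F(y)|\leqslant m+\eps$ and $|F(z)|\leqslant\eps$. Hence $\|QF\|\leqslant\|\psi F\|_B\leqslant m+2\eps$.
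\end{proof}

By Tietze's theorem, each $f\in C_0(X)$ extends to some $F\in B$. Lemma~\ref{lem:norm} shows that $Tf=QF$ does not depend on the extension and defines a contractive lattice homomorphism $T\colon C_0(X)\to B/I$.

\begin{proposition}\label{prop:obstruction}
Suppose that $T=\pi_nS$ for some $n$ and some lattice homomorphism $S\colon C_0(X)\to B/I_n$ with $\|S\|<2$. Then $X$ is a compact ANR.
\end{proposition}

\begin{proof}
All representatives of the coset $Sf$ agree on $H_n$, so we may regard $Sf$ as a continuous function on $H_n$. It extends $f$, because $\pi_nS=T$ and the members of $I$ vanish on $K$. Taking the infimum of $\|\cdot\|_B$ over the representatives gives
\begin{equation}\label{eq:pair}
|Sf(y)|+|Sf(z)|\leqslant\|S\|\,\|f\|_\infty
\qquad\text{for admissible }(y,z)\text{ with }y\in H_n.
\end{equation}

Suppose that $X$ is not compact. Choose $x\in X$ and $g\in C_0(X)$ with $0\leqslant g\leqslant1$ and $g(x)=1$. Then $Sg(x)=1>\|S\|-1$. As $H_n$ is a neighbourhood of $x$ and $H\setminus K$ is dense, there is $y\in H_n\setminus K$ with $Sg(y)>\|S\|-1$. Since $\rho(y)>0$ and $\infty$ lies in the closure of $X$, there is $z\in X$ such that $(y,z)$ is admissible. Choose $f\in C_0(X)$ with $g\leqslant f\leqslant1$ and $f(z)=1$. By \eqref{eq:pair} and the positivity of $S$,
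\[
\|S\|\geqslant Sf(y)+Sf(z)\geqslant Sg(y)+1>\|S\|,
\]
which is absurd. Thus $X$ is compact, and $\one\in C_0(X)$.

Put $h=S\one$. The set $U=\{y\in H:\rho(y)<1/n,\ h(y)>0\}$ is open in $H$ and contains $X$. Since $0\leqslant S(p_k|_X)\leqslant h$, the formula
\[
r(y)=\left(\frac{S(p_k|_X)(y)}{h(y)}\right)_{k\in\N}
\]
defines a continuous map $r\colon U\to H$, and $r$ fixes each point of $X$. For fixed $y\in U$, Lemma~\ref{lem:unique} gives
\[
F(r(y))=\frac{S(F|_X)(y)}{h(y)}\qquad(F\in C(H)),
\]
because both sides are lattice homomorphisms in $F$ and they agree at $\one$ and at every $p_k$. Taking $F=d(\cdot,X)$ shows that $r(y)\in X$. So $r$ retracts $U$ onto $X$, and $X$ is an ANR by Lemma~\ref{lem:anr}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
All three conditions hold if $X$ is empty. Otherwise, (1)$\Rightarrow$(2) is Proposition~\ref{prop:obstruction}, applied to a lift of $T$ with $\eps=1/2$, and (2)$\Rightarrow$(3) is Proposition~\ref{prop:lift}. For (3)$\Rightarrow$(1), compose a lift into the ambient lattice $B$ with the quotient map $B\to B/I_1$. The stage $n=1$ then serves for every $\eps$.
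\end{proof}

\section{Further consequences}\label{sec:further}

The equivalence of (1) and (3) is not special to $C_0(X)$. By Kakutani's theorem, cutoff functions are available in every separable Banach lattice, and they carry a finite stage of a suitable tower back into the ambient lattice.

\begin{proposition}\label{prop:general}
A Banach lattice is semiprojective if and only if it satisfies the definition of $1^+$-projectivity for all separable $B$.
\end{proposition}

\begin{proof}
Sufficiency is proved as in (3)$\Rightarrow$(1). For necessity, let $I$ be a closed ideal in a separable Banach lattice $B\ne\{0\}$. If $(x_k)$ is dense in $I$, then $u=\sum_k2^{-k}|x_k|/(1+\|x_k\|)$ generates $I$ as a closed ideal. Adding to $u$ the analogous element for $B$, we obtain $e\geqslant u$ with $B_e$ dense in $B$. Identify $B_e$ with $C(\Omega)$.

Multiplication by $(\one-nu)^+$ is a lattice homomorphism of $B_e$ that does not increase moduli, so it extends to a contractive lattice homomorphism $M_n\colon B\to B$. If $|x|\leqslant e$, then $|x-M_nx|\leqslant nu$, whence $QM_n=Q$. The closed ideals $I_n=\ker M_n$ therefore lie in $I$, and they increase because $|M_{n+1}x|\leqslant|M_nx|$. Their union is dense in $I$, since $(u-e/n)^+\in I_n$ and $(u-e/n)^+\to u$.

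Now $M_n$ induces a contractive lattice homomorphism $\widetilde M_n\colon B/I_n\to B$ with $Q\widetilde M_n=\pi_n$. If $S$ is a lift into $B/I_n$, then $\widetilde M_nS$ is a lift into $B$ of no larger norm.
\end{proof}

For separable domains, testing $1^+$-projectivity on separable $B$ is enough \cite[Proposition~3.2]{kn}. Hence every separable semiprojective Banach lattice is $1^+$-projective, which answers \cite[Question~8.1]{kn}. The lifting property in Proposition~\ref{prop:general} also passes to arbitrary $\ell_1$-sums \cite[Theorem~4.4]{kn}. So does semiprojectivity, therefore, and this answers \cite[Question~8.2]{kn}.

\end{document}
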